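\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathscr K}
\newcommand{\HH}{\mathscr H}
\newcommand{\WW}{\mathscr W}
\newcommand{\GG}{\mathscr G}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title[The bending limit of viscoelasticity]{Locking of rulings and the nonlinear bending limit of three-dimensional viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

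\begin{document}

\begin{abstract}
We study Kelvin--Voigt viscoelastic plates in the nonlinear bending regime. In contrast to von K\'arm\'an plates and to rods, three-dimensional evolutions with well-prepared data need not converge to a gradient flow of Kirchhoff's energy, for any material and any notion of solution. The cause is a rigidity property of developable surfaces: starting from a generic $W^{2,2}$ isometric immersion, no motion of finite dissipation can turn a ruling before flattening it. For generic data, we compute the local slope and show that the limiting gradient flow exists, is unique, and consists of one moment balance per ruling. All limits of three-dimensional evolutions with such data obey the locking constraint. For unloaded or uniformly curved plates, and slowly vanishing time steps, we derive the full limiting equation from three-dimensional time-discrete solutions.
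\end{abstract}

\maketitle

\section{Introduction}

A thin elastic sheet under moderate loads bends without stretching. Friesecke, James and M\"uller \cite{FJM} made this precise: if the energy per unit volume of a plate of thickness $h$ is of order $h^2$, then nonlinear elasticity $\Gamma$-converges to Kirchhoff's bending energy on isometric immersions. Smaller energies lead to the von K\'arm\'an theory and to linear theories \cite{hierarchy}.

Quasistatic Kelvin--Voigt viscoelasticity is a metric gradient flow of the elastic energy, as observed by Mielke, Ortner and \c{S}eng\"ul \cite{MOS}. Friedrich and Kru\v{z}\'ik \cite{FK} combined this structure with the method of Sandier and Serfaty \cite{SS} to derive viscoelastic von K\'arm\'an plates. They showed that time-discrete solutions which start from a recovery sequence converge to a curve of maximal slope for the $\Gamma$-limit. Results of the same form hold for ribbons and thin-walled beams \cite{FM1,FM2}, and thermal effects are treated in \cite{BFM}. Recently, Neukamm and Richter \cite{NR} reached the bending regime for rods, where the limiting curvatures range over a Hilbert space. The bending regime for \emph{plates} was posed as an open problem in \cite{FK}, where the local slope under the isometry constraint is singled out as the main obstacle.

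We show that the expected convergence theorem is false for plates in the bending regime. We identify the reason, and we determine the slope and the limiting evolution for generic data.

Let us describe the results. An isometric immersion of a convex domain $S\subset\R^2$ is determined, up to a rigid motion, by its second fundamental form $A$, which satisfies
\begin{equation}\label{eq:GC}
\curl A=0,\qquad \det A=0 .
\end{equation}
The limiting dissipation distance is an $L^2$-distance between such fields. By \cite{Pakzad,MP}, the support of $A$ is a union of disjoint chords of $S$, the \emph{rulings}, along which the surface is straight. A smooth plate can deform by changing its curvature across each ruling, and also by turning the rulings. Our central observation is that the second possibility is absent for a dense $G_\delta$ set of states: along \emph{every} curve of finite dissipation issuing from such a state, almost every ruling stays in place until the curvature on it vanishes (Theorem~\ref{th:lock}). We call this \emph{locking}. It has three consequences.

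\smallskip
(1) For generic data, the limiting metric gradient flow has exactly one solution. It keeps the rulings fixed for all times and balances the moments about each of them (Theorem~\ref{th:2D}).

(2) For generic data, every limit of three-dimensional evolutions is locked, whether these are time-continuous or time-discrete. For \emph{every} datum, smooth ones included, there is a recovery sequence which forces almost every bent ruling to wait a positive time before it moves. If the plate is unloaded or uniformly curved, time-discrete solutions with slowly vanishing time steps converge to the flow with fixed rulings (Theorem~\ref{th:3D}).

(3) The analog of the main theorems of \cite{FK,NR} fails, already for an isotropic cylindrical cantilever under a smooth load, and no choice of three-dimensional solution concept repairs it (Theorem~\ref{th:fail}).
\smallskip

The mechanism is the following. Suppose that the angle of the rulings oscillates at a small scale $\ell$, with derivative of size $\eta$. This pattern is visible in $A$. It has to be erased before the rulings can turn by much more than $\ell$, and erasing it takes a path of length $\eta$ in $L^2$. But erasing it turns the rulings by $\eta\ell$, so all much finer patterns have to go first. Hence $n$ well separated patterns of size $1/n$ must be removed one after another. This takes a path of length of order one, although together they have $L^2$-norm of order $n^{-1/2}$.

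Variations of developable surfaces were studied by Hornung \cite{H2,H3} in connection with equilibrium equations, and infinitesimal isometries of $C^{2,1}$ developable surfaces were classified in \cite{HLP}. As in \cite{HLP}, we use traces on transversal curves to analyze infinitesimal variations. Taking the curvature as the state variable is also the approach of \cite{NR}. The passage to slowly vanishing time steps follows a general principle for minimizing movements, see \cite{Braides}. We are not aware of earlier work on locking.

We point out what is not proved here. The restrictions on the time step and on the load in the last part of (2) are needed in our derivation of the moment balance. Without them, and in particular for time-continuous solutions, we obtain locking and an energy inequality, but we do not identify the limiting curvature on each ruling.

The paper is organized as follows. Section~\ref{sec:model} contains the model and the main results. Section~\ref{sec:prelim} collects facts on developable surfaces. In Section~\ref{sec:lock}, the core of the paper, we prove locking and compute the slope. Section~\ref{sec:relation} relates the 3D and the 2D setting, and Section~\ref{sec:proofs} completes the proofs.

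\section{The model and main results}\label{sec:model}

\subsection{Notation}
Let $S\subset\R^2$ be bounded, open and convex, and let $S_D\subsetneq S$ be nonempty, open and convex. The plate is clamped on $S_D$. If $S_D$ is the intersection of $S$ with a half-plane, this amounts to clamping along an edge. We set $I=(-\frac12,\frac12)$, $\Omega=S\times I$ and $\nabla_h=(\nabla',h^{-1}\partial_3)$. For functions on $S$ we write $\nabla$ instead of $\nabla'$. The norm of $L^2(S)$ is $\|\cdot\|$, and a dot denotes the time derivative. Positive constants $c,C$ may change from line to line.

\subsection{The setting}
\textbf{Energy and dissipation.} Let $W\colon\R^{3\times3}\to[0,\infty]$ be a frame-indifferent Borel function with $W(F)=\infty$ for $\det F\le0$, and
\[
W(F)\ge c\dist^2(F,SO(3)),\qquad W(\Id+G)=\tfrac12Q^3_W(G)+o(|G|^2).
\]
Let $D\colon GL_+(3)\times GL_+(3)\to[0,\infty)$ be continuous and symmetric and satisfy the triangle inequality. We assume $D(R_1F_1,R_2F_2)=D(F_1,F_2)$ for $R_1,R_2\in SO(3)$, and
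\[
D^2(\Id+G_1,\Id+G_2)=Q_D^3(G_1-G_2)+o(|G_1|^2+|G_2|^2).
\]
The quadratic forms $Q_W^3$, $Q_D^3$ depend only on the symmetric part and are positive definite on $\R^{3\times3}_{\rm sym}$. Let $P\ge0$ be continuous on $\R^{3\times3\times3}$, let $0\le\eps_h\to0$, and let $f\in L^\infty(S;\R^3)$. In the bending scaling, the energy and the dissipation distance are
\begin{align*}
\phi_h(y)&=\frac1{h^2}\int_\Omega W(\nabla_hy)+\eps_h\int_{(S\setminus\overline{S_D})\times I}P(\nabla_h^2y)-\int_\Omega f\cdot y,\\
\mathcal D_h(y_1,y_2)&=\frac1h\Big(\int_\Omega D^2(\nabla_hy_1,\nabla_hy_2)\Big)^{1/2}.
\end{align*}
They are considered on
\[
\mathscr S_h=\{y\in W^{1,2}(\Omega;\R^3):\ y=(x',hx_3)\text{ on }S_D\times I,\ \phi_h(y)<\infty\}.
\]
This covers second-grade materials as in \cite{FK} and simple materials, for which $\eps_h=0$ and the second term is dropped.

\smallskip
\textbf{Evolutions in 3D.} Given $\tau>0$ and $Y^0\in\mathscr S_h$, choose $Y^j\in\mathscr S_h$, $j\ge1$, which minimizes
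\begin{equation}\label{eq:scheme}
y\mapsto\phi_h(y)+\frac1{2\tau}\mathcal D_h^2(y,Y^{j-1})
\end{equation}
up to an error of at most $2^{-j}h$. The function $\tilde Y_{h,\tau}(t)=Y^j$, $(j-1)\tau<t\le j\tau$, is called a \emph{time-discrete solution}. Exact minimizers are allowed, and the tolerance guarantees existence also for simple materials. Most of our results use only an energy inequality.

\begin{definition}\label{def:diss}
Fix $\alpha\in(0,1]$ and $0\le\tau_h\to0$. A curve $y^h\colon[0,\infty)\to\mathscr S_h$ is a \emph{dissipative evolution} if there is $0\le\beta_h\in L^2(0,\infty)$ such that, for all $0\le s\le t$,
\[
\mathcal D_h(y^h(s),y^h(t))\le\int_s^{t+\tau_h}\beta_h,\qquad
\phi_h(y^h(t))+\alpha\int_0^t\beta_h^2\le\phi_h(y^h(0))+h .
\]
\end{definition}

Time-discrete solutions with step $\tau_h$ are dissipative evolutions with $\alpha=\frac12$. Curves of maximal slope for $\phi_h$ with respect to a strong upper gradient are dissipative evolutions with $\alpha=1$ and $\tau_h=0$. For the standard choice $D^2(F_1,F_2)=\frac14Q_D^3(F_1^\top F_1-F_2^\top F_2)$, so is every weak solution of the Kelvin--Voigt system which satisfies the energy inequality. We refer to \cite{MR} for the existence of such solutions for second-grade materials.

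\smallskip
\textbf{Quadratic forms.} For $G\in\R^{2\times2}_{\rm sym}$ let $G^*\in\R^{3\times3}$ be its extension by zeros, and set
\[
Q_W(G)=\frac1{12}\min_{a\in\R^3}Q_W^3(G^*+a\otimes e_3+e_3\otimes a)=\C_WG:G .
\]
The minimizer is denoted by $a_W(G)$. We define $Q_D$, $\C_D$, $a_D$ in the same way and write $\|B\|_D^2=\int_SQ_D(B)$. Only in Theorem~\ref{th:3D}(iii) do we assume
\begin{equation}\label{eq:compat}
a_W=a_D,\qquad D^2(F,\Id)\le CW(F)\quad\text{for all }F\in GL_+(3).
\end{equation}
The first condition includes the case $a_W=a_D=0$ of \cite{FK}.

\smallskip
\textbf{The 2D setting.} Let $\mathscr S_0$ be the set of isometric immersions $y\in W^{2,2}(S;\R^3)$ with $y(x)=(x,0)$ on $S_D$. The map which sends $y$ to $A=(\partial_i\partial_jy\cdot b)_{ij}$, where $b=\partial_1y\wedge\partial_2y$, is a homeomorphism from $\mathscr S_0$ onto
\[
\K=\{A\in L^2(S;\R^{2\times2}_{\rm sym}):\ A\text{ satisfies \eqref{eq:GC}},\ A=0\text{ on }S_D\},
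\]
see Section~\ref{sec:load}. Its inverse is written $A\mapsto y_A$. The set $\K$ is a closed, nonconvex cone in $L^2$. We equip it with the distance $\|A_1-A_2\|_D$ and the energy
\[
\phi_0(A)=\frac12\int_SQ_W(A)-\int_Sf\cdot y_A .
\]
We write $y^h\to A$ if $y^h\to y_A$ in $W^{1,2}(\Omega;\R^3)$. If also $\phi_h(y^h)\to\phi_0(A)$, we call $(y^h)_h$ a \emph{recovery sequence}. By Lemma~\ref{lem:load}, the energy has a derivative
\[
\phi_0'(A)[B]=\int_S(\C_WA-M(A)):B,
\]
where $M(A)\in L^\infty(S;\R^{2\times2}_{\rm sym})$ is the bending moment of the load.

Following \cite{AGS}, the \emph{local slope} is
\[
|\partial\phi_0|(A)=\limsup_{\K\ni A'\to A}\frac{(\phi_0(A)-\phi_0(A'))^+}{\|A-A'\|_D}.
\]
It is a strong upper gradient, as $\phi_0$ is Lipschitz on bounded sets. A \emph{motion} is a curve $A\in W^{1,2}_{\rm loc}([0,\infty);L^2)$ with values in $\K$. It is a \emph{curve of maximal slope} if
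\[
\frac{\rm d}{{\rm d}t}\phi_0(A(t))\le-\frac12\|\dot A(t)\|_D^2-\frac12|\partial\phi_0|^2(A(t))\quad\text{for a.e.\ }t .
\]
We always choose the representative of a motion for which $t\mapsto A(t,x)$ is continuous for a.e.\ $x$.

\begin{definition}
The \emph{flattening time} of a motion is $\sigma(x)=\inf\{t\ge0:A(t,x)=0\}\in[0,\infty]$. The motion is \emph{locked} if, for a.e.\ $x\in S$, we have $A(t,x)\in\R A(0,x)$ for all $t<\sigma(x)$.
\end{definition}

\textbf{The equation with fixed rulings.} For $A_0\in\K$, the set
\[
\HH(A_0)=\{B\in\K:\ B(x)\in\R A_0(x)\text{ for a.e.\ }x\}
\]
is a closed \emph{linear} subspace of $L^2$. We consider the problem
\begin{equation}\label{eq:locked}
A(t)\in\HH(A_0),\quad A(0)=A_0,\quad \int_S\big(\C_D\dot A+\C_WA-M(A)\big):B=0\quad\forall B\in\HH(A_0).
\end{equation}
As $M$ is Lipschitz, it has a unique global $C^1$ solution. We will see that $\HH(A_0)$ consists of the fields $mA_0\in L^2$ with $m$ constant along the rulings of $A_0$. A ruling $L$ is called \emph{bent} if $A_0\neq0$ on $L$. On almost every bent ruling, $\Theta=A_0/|A_0|$ is constant, and for $A(t)=m(t)A_0$ the problem \eqref{eq:locked} is the moment balance
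\begin{equation}\label{eq:ODE}
\big(Q_D(\Theta)\,\dot m+Q_W(\Theta)\,m\big)\int_L|A_0|\,d\mathcal H^1=\int_LM(A(t)):\Theta\,d\mathcal H^1,\qquad m(0)=1 .
\end{equation}
For $f=0$, the solution is $A(t)=\exp(-t\,Q_W(A_0)/Q_D(A_0))A_0$.

\subsection{Main results}
The sets $\WW$ and $\GG$ below depend only on $S$ and $S_D$. The support of $A$ in $S$ is denoted by $\Sigma(A)$.

\begin{theorem}[Locking]\label{th:lock}
There is a dense $G_\delta$ set $\WW\subset\K$ such that every motion starting in $\WW$ is locked.
\end{theorem}

\begin{theorem}[Solutions in the 2D setting]\label{th:2D}
There is a dense $G_\delta$ subset $\GG\subset\WW$ of $\K$ such that the following holds for $A_0\in\GG$.

{\rm(i)} If $A\in\HH(A_0)$ and $\Sigma(A)=\Sigma(A_0)$, in particular if $A=A_0$, then
\begin{equation}\label{eq:slope}
|\partial\phi_0|(A)=\max\{\phi_0'(A)[B]:\ B\in\HH(A_0),\ \|B\|_D\le1\}.
\end{equation}

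{\rm(ii)} There is exactly one curve of maximal slope starting at $A_0$. It is the solution of \eqref{eq:locked}.
\end{theorem}

\begin{theorem}[Relation between 3D and 2D systems]\label{th:3D}
Let $A_0\in\K$. In {\rm(i)} and {\rm(ii)}, fix $\alpha$ and $(\tau_h)_h$ as in Definition~\ref{def:diss}.

{\rm(i)} Let $y^h$ be dissipative evolutions with $y^h(0)\to A_0$ and $\sup_h\phi_h(y^h(0))<\infty$. Along a subsequence, $y^h(t)\to A(t)$ for all $t\ge0$, where $A$ is a motion with
\begin{equation}\label{eq:EI}
\phi_0(A(t))+\alpha\int_0^t\|\dot A\|_D^2\le\limsup_{h\to0}\phi_h(y^h(0)).
\end{equation}
If $A_0\in\WW$, then $A$ is locked.

{\rm(ii)} Every $A_0\in\K$ has a recovery sequence such that each limit $A$ of dissipative evolutions starting from it satisfies
\[
\int_{\{T_A<t\}}|A_0|^2\le Ct\quad\text{for all }t>0,
\]
where $T_A(x)=\sup\{t: A(s,x)\in\R A_0(x)\text{ for all }s\le t\}$. In particular, $T_A>0$ a.e.\ on $\{A_0\ne0\}$.

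{\rm(iii)} Assume \eqref{eq:compat}. Let $A_0\in\WW$, let $\bar A$ solve \eqref{eq:locked}, and let $T>0$. Suppose that $f=0$, or that $|\bar A(t)|\ge c$ a.e.\ on $S\setminus S_D$ for all $t\le T$. Then for every recovery sequence $(y_0^h)_h$ of $A_0$ there is a null sequence $(\tau^*_h)_h$ with the following property. If $\tau_h^*\le\tau_h\to0$, all time-discrete solutions starting at $y^h_0$ satisfy
\[
\tilde Y_{h,\tau_h}(t)\to\bar A(t),\qquad\phi_h(\tilde Y_{h,\tau_h}(t))\to\phi_0(\bar A(t))\qquad\text{for all }t\in[0,T).
\]
\end{theorem}

For the last result we consider a cylindrical cantilever under a twisting load:
\begin{equation}\label{eq:example}
S=(-1,1)^2,\quad S_D=S\cap\{x_1<0\},\quad A_*=1_{\{x_1>0\}}\,e_1\otimes e_1,\quad f(x)=f_0\,x_2\,e_3 .
\end{equation}

\begin{theorem}[Failure of convergence to the gradient flow]\label{th:fail}
Consider \eqref{eq:example}. For every material, the following holds for all $f_0\in\R$ except one value, which is $f_0=0$ for isotropic materials.

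{\rm(i)} Let $\alpha=1$ and $\tau_h=0$. There is a recovery sequence of $A_*$ such that no limit of dissipative evolutions starting from it is a curve of maximal slope.

{\rm(ii)} Assign, in any way, to each $h$ and each $y_0^h\in\mathscr S_h$ a curve in $\mathscr S_h$ starting at $y^h_0$. Then every neighborhood of $A_*$ contains some $A_0$ which has, along a null sequence of thicknesses, a recovery sequence such that no subsequence of the assigned curves converges pointwise in time to a curve of maximal slope.
\end{theorem}

Part (ii) applies in particular to time-discrete solutions with any choice of $(\tau_h)_h$. We also note that, in the setting \eqref{eq:example}, there are fields $A_0\in\WW$ arbitrarily close to $A_*$ with $|A_0|\ge\frac12$ on $S\setminus S_D$, see Proposition~\ref{prop:dense}. By \eqref{eq:ODE}, Theorem~\ref{th:3D}(iii) applies to them for every load, with some $T>0$.

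\section{Preliminaries: Developable surfaces}\label{sec:prelim}

\subsection{Rulings}
Each $A\in\K$ is the Hessian of some $v\in W^{2,2}(S)$. We use the following structure theorem \cite{Pakzad,MP}, see also \cite{hierarchy,H1}:

\smallskip
\emph{If $v\in W^{2,2}(S)$ and $\det\nabla^2v=0$, then $v\in C^1(S)$, and $\Sigma(\nabla^2v)$ is a union of pairwise disjoint chords of $S$ on each of which $\nabla v$ is constant.}
\smallskip

These chords are the \emph{rulings} of $A$. A property holds for almost every ruling if the exceptional rulings cover a null set.

A \emph{chart} is a coordinate system, obtained by a similarity transformation, in which $(-50,50)^2\subset S$. We fix a countable dense family of charts. In a chart, the \emph{slope} of a line is $dx_1/dx_2$. Suppose that two rulings with slopes $\theta_1,\theta_2$ meet a segment $[-4,4]\times\{r\}$, $|r|\le1$, at points of distance $d$, and that $|\theta_1|\le2$. Then
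\begin{equation}\label{eq:noncross}
|\theta_1-\theta_2|\le d/20,
\end{equation}
since otherwise they would cross in $S$. Thus the direction of the rulings is Lipschitz on the intersection of $\Sigma(A)$ with any compact subset of $S$, uniformly in $A$. In particular, limits of rulings are rulings.

Let $\theta\colon[a,b]\to\R$ be Lipschitz, with $(a,b)\times\{0\}\subset S$. We write
\begin{gather*}
L_z(r)=(z+r\theta(z),r),\qquad u_z=(\theta(z),1),\\
J(z,r)=1+r\theta'(z),\qquad\gamma(z,z')=\frac{\theta(z')-\theta(z)}{z'-z}.
\end{gather*}
The symbol $L_z$ also denotes the chord $L_z(\R)\cap S$, and $\Lambda(E)=\bigcup_{z\in E}L_z$. If these chords are pairwise disjoint, we define, for $\kappa\in L^2(a,b)$,
\[
B[\theta,\kappa](L_z(r))=\frac{\kappa(z)}{J(z,r)}\,(1,-\theta(z))\otimes(1,-\theta(z)),
\]
and $B[\theta,\kappa]=0$ outside $\Lambda([a,b])$.

\begin{lemma}[Ruled fields]\label{lem:ruled}
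Let the chords $L_z$, $z\in[a,b]$, be pairwise disjoint.

{\rm(i)} The field $B[\theta,\kappa]$ lies in $L^2_{\rm loc}(S)$ and satisfies \eqref{eq:GC}.

{\rm(ii)} If the lines are disjoint in a convex neighborhood $S'$ of $\overline S$, then $J\ge c$ on $S$ and $B[\theta,\kappa]\in L^2(S)$. If $\theta_j$ are uniformly Lipschitz, have the same property, agree with $\theta$ at $a$ and $b$, and tend to $\theta$ in $W^{1,1}$, then $B[\theta_j,\kappa]\to B[\theta,\kappa]$ in $L^2(S)$.

{\rm(iii)} Let $[a,b]\times\{0\}\subset S$, let $E\subset[a,b]$ be measurable, and let $w\in W^{2,2}(S)$ satisfy $\nabla^2w\,u_z=0$ a.e.\ on $\Lambda(E)$. Then $\nabla^2w=B[\theta,\kappa]$ on $\Lambda(E)$ for some $\kappa\in L^2(a,b)$.
\end{lemma}

\begin{proof}
The affine function $r\mapsto1+r\gamma(z,z')$ equals $1$ at $r=0$ and has no zero as long as $L_z(r)\in S$. Hence
\begin{equation}\label{eq:J}
1+r\gamma(z,z')\ge\dist(L_z(r),\partial S)/\operatorname{diam}S\qquad\text{if }L_z(r)\in S.
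\end{equation}
So $(z,r)\mapsto L_z(r)$ is locally bi-Lipschitz, with Jacobian $J$, onto the part of $S$ between $L_a$ and $L_b$. We extend the coordinate $z(x)$ to $S$ by the constants $a$ and $b$. Between the two chords, $\nabla z=(1,-\theta)/J$. Therefore $B[\theta,\kappa]$ is the gradient of $x\mapsto\int_a^{z(x)}\kappa\,(1,-\theta)$, which gives (i).

In (ii), we apply \eqref{eq:J} in $S'$. The coordinate maps are then uniformly bi-Lipschitz on $S$ and converge uniformly, and the operators $\kappa\mapsto B[\theta_j,\kappa]$ are uniformly bounded in $L^2$. For continuous $\kappa$, the fields are bounded and converge in measure, by Lusin's theorem applied to $\theta'$. The general case follows by density.

In (iii), the function $q(z,r)=\partial_1w(L_z(r))$ is in $W^{1,2}_{\rm loc}$, and it does not depend on $r$ for a.e.\ $z\in E$. Two Sobolev functions which agree on $E$ have the same derivative a.e.\ on $E$. Thus $\partial_zq=J\,\partial_1^2w$ is also independent of $r$ there, and we call it $\kappa$. The other entries of $\nabla^2w$ are determined by $\nabla^2w\,u_z=0$.
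\end{proof}

Given $A\in\K$ and a chart, a ruling is \emph{steep} if it passes through a point $(z,0)$, $|z|\le1$, with slope $|\theta(z)|\le1$. These $z$ form a compact set $Z$. We extend $\theta$ affinely across the gaps of $Z$ and by constants outside $[a,b]=[\min Z,\max Z]$. By \eqref{eq:noncross}, $\theta$ has Lipschitz constant at most $\frac1{20}$. The lines interpolating two disjoint chords are parallel or pass through a common point outside $S$. Hence the chords $L_z$, $z\in[a,b]$, are pairwise disjoint. By Lemma~\ref{lem:ruled}(iii),
\begin{equation}\label{eq:rep}
A\,1_{\Lambda(Z)}=B[\theta,\kappa],\qquad\kappa=0\text{ outside }Z.
\end{equation}
In particular, for a.e.\ $x$ with $A(x)\ne0$, the ruling through $x$ lies on the line $x+\ker A(x)$. We set
\[
Z^\circ=\{z\in Z:\ |z|<1,\ |\theta(z)|<1,\ \kappa(z)\ne0\}.
\]
As the chart varies, the sets $\Lambda(Z)$ cover $\Sigma(A)$, and the sets $\Lambda(Z^\circ)\cap\{|x_2|<1\}$ cover almost all of $\{A\neq0\}$.

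Splitting $\Sigma(A)$ into countably many families of steep rulings, we deduce from Lemma~\ref{lem:ruled}(i),(iii) that
\begin{equation}\label{eq:mult}
\HH(A)=\{mA\in L^2:\ m\text{ is measurable and constant along the rulings of }A\}.
\end{equation}
Since $AJ$ is constant along $L_z$, Fubini's theorem shows for $\Xi\in L^2$ and $E\subset Z^\circ$ that
\begin{equation}\label{eq:fubini}
\int_{\Lambda(E)}\Xi:A=\int_E|\kappa(z)|\,|u_z|\int_{L_z}\Xi:\frac{A}{|A|}\,d\mathcal H^1\,dz .
\end{equation}
This proves the equivalence of \eqref{eq:locked} and \eqref{eq:ODE}.

We will also use \emph{dilations}. Fix $x_0\in S_D$ and set $A^\lambda(x)=A(x_0+\lambda(x-x_0))$ for $\lambda<1$. This field satisfies \eqref{eq:GC} on a convex neighborhood of $\overline S$, vanishes near $\overline{S_D}$, and tends to $A$ in $L^2(S)$ as $\lambda\uparrow1$.

For a bounded Borel function $g$ on the space of lines in $\R^2$, let
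\[
g[A](x)=g(x+\ker A(x))\,A(x),
\]
with $g[A](x)=0$ if $A(x)=0$. By \eqref{eq:mult}, $g[A]\in\HH(A)$.

\begin{lemma}[Weak convergence]\label{lem:weak}
Let $A_k\in\K$ and $A_k\wto A$ in $L^2$. Then $A\in\K$, and:

{\rm(i)} Along a subsequence there are continuous matrix fields $\Pi_k\to\Pi$, converging locally uniformly in $S$, with $A_k=(\tr A_k)\Pi_k$ and $A=(\tr A)\Pi$.

{\rm(ii)} If $g$ is bounded and continuous, then $g[A_k]\wto g[A]$ and
\[
\limsup_k\|g[A_k]-g[A]\|\le\sup|g|\,\limsup_k\|A_k-A\|.
\]
\end{lemma}

\begin{proof}
The weak continuity of the Hessian determinant gives $A\in\K$. On $\Sigma(A_k)$ let $\Pi_k=\nu\otimes\nu$, where $\nu$ is the unit normal of the ruling. By \eqref{eq:noncross}, these fields have bounded extensions to $S$ which are locally Lipschitz, uniformly in $k$. So (i) follows from the Arzel\`a--Ascoli theorem.

Extend $(x,\nu\otimes\nu)\mapsto g(x+\nu^\perp)$ to a continuous function $\tilde g$ on $\R^2\times\R^{2\times2}$ with the same bound. Then
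\[
g[A_k]-g[A]=\tilde g(\cdot,\Pi_k)(A_k-A)+\big(\tilde g(\cdot,\Pi_k)-\tilde g(\cdot,\Pi)\big)A .
\]
The first term tends to zero weakly and the second one strongly. This applies to any subsequence and yields (ii).
\end{proof}

\subsection{The load and the first variation}\label{sec:load}
The second fundamental form of $y\in\mathscr S_0$ belongs to $\K$, see \cite{Pakzad,MP}. Conversely, every $A\in\K$ is the second fundamental form of a $W^{2,2}$ isometric immersion, by the fundamental theorem of surface theory for square integrable coefficients \cite{Litzinger}. This immersion is affine on $S_D$, so it lies in $\mathscr S_0$ after a rigid motion. The frame $R=(\nabla y\,|\,b)$ solves
\[
\partial_iR=RK_i(A),\qquad K_i(A)=e_3\otimes A^*e_i-A^*e_i\otimes e_3 .
\]
For two fields $A_0,A_1\in\K$ with frames $R_0,R_1$, we obtain
\begin{equation}\label{eq:frames}
\nabla(R_1R_0^\top)=R_1K(A_1-A_0)R_0^\top,\qquad R_1R_0^\top=\Id\text{ on }S_D .
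\end{equation}
Poincar\'e's inequality gives $\|R_1-R_0\|\le C\|A_1-A_0\|$. As $\partial_i\partial_jy=A_{ij}b$, the map $A\mapsto y_A$ is a homeomorphism. Moreover, $A_k\wto A$ in $L^2$ if and only if $y_{A_k}\wto y_A$ in $W^{2,2}$.

\begin{lemma}[Derivative of the load]\label{lem:load}
There is a map $M\colon\K\to L^\infty(S;\R^{2\times2}_{\rm sym})$ with $|M(A)|\le C$ and $\|M(A_1)-M(A_0)\|\le C\|R_1-R_0\|$, such that
\[
\Big|\int_Sf\cdot(y_{A_1}-y_{A_0})-\int_SM(A_0):(A_1-A_0)\Big|\le C\|A_1-A_0\|^2 .
\]
If $f=0$, then $M=0$.
\end{lemma}

\begin{proof}
Integration along segments issuing from $S_D$ gives a linear integral operator $\mathcal T$, with kernel bounded by $C|x-x'|^{-1}$, such that $w=\mathcal T\nabla w$ whenever $w=0$ on $S_D$; see the proof of \cite[Lemma 7.16]{GT}. It is bounded on $L^1$ and on $L^2$. Hence $\int_Sf\cdot(y_{A_1}-y_{A_0})=\int_SH:(R_1-R_0)$ with $H=(\mathcal T^*f\,|\,0)\in L^\infty$. By \eqref{eq:frames},
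\[
R_1-R_0=\mathcal T\big(R_1K(A_1-A_0)R_0^\top\big)R_0 .
\]
We define $M$ by $\int_SM(A):B=\int_SH:\mathcal T(RK(B)R^\top)R$. The three estimates follow from the bounds on $\mathcal T$ and H\"older's inequality.
\end{proof}

In particular, $M$ is Lipschitz into $L^2$ and maps weakly convergent sequences to strongly convergent ones.

We call $V$ \emph{tangent} at $A\in\K$ if $V=\lim_{\eps\downarrow0}(A_\eps-A)/\eps$ in $L^2$ for some $A_\eps\in\K$. In this case $-\phi_0'(A)[V]\le|\partial\phi_0|(A)\|V\|_D$, and therefore
\begin{equation}\label{eq:young}
\tfrac12|\partial\phi_0|^2(A)\ge-\phi_0'(A)[V]-\tfrac12\|V\|_D^2 .
\end{equation}

\begin{lemma}[First variation]\label{lem:EL}
Let $A$ be a curve of maximal slope. Then
\[
\phi_0(A(t))+\int_0^t\|\dot A\|_D^2=\phi_0(A(0))\quad\text{for all }t.
\]
For a.e.\ $t$, the identity
\begin{equation}\label{eq:EL}
\int_S\big(\C_D\dot A+\C_WA-M(A)\big):B=0
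\end{equation}
holds for every $B$ such that $\dot A(t)+sB$ is tangent at $A(t)$ for all $s\in\R$. It also holds for $B=g[A(t)]$, for every bounded Borel function $g$.
\end{lemma}

\begin{proof}
For a.e.\ $t$, equality holds in \eqref{eq:young} for $V=\dot A(t)$. So $\dot A(t)$ maximizes the right-hand side among tangent vectors, which gives \eqref{eq:EL}. The choice $B=\dot A$, with $s>-1$, gives the energy identity. If $g$ is continuous, the fields $A(t+\eps)+s\eps\,g[A(t+\eps)]\in\K$ and Lemma~\ref{lem:weak}(ii) show that $\dot A+sg[A]$ is tangent. A Borel function $g$ can be approximated by continuous ones with the same bound, in $L^2$ of the image of $|A|^2dx$ under $x\mapsto x+\ker A(x)$.
\end{proof}

\section{Locking of rulings and properties of the slope}\label{sec:lock}

\subsection{Wrinkled fields}
Let $\ell_k=2^{-4^k}$, so that $\ell_{k+1}=\ell_k^4$. Let $\mathcal I_k$ be the family of dyadic intervals of length $\ell_k$ in $[-1,1]$.

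\begin{definition}
A $1$-Lipschitz function $\vartheta\colon[-1,1]\to\R$ is \emph{$n$-wrinkled} if, for each $k$ with $n<k\le2n$, the intervals $\Delta\in\mathcal I_k$ for which
\begin{equation}\label{eq:kink}
\vartheta-\tfrac1n\dist(\cdot,\partial\Delta)\ \text{ is within $\ell_k^{3/2}$ of an affine function on }\Delta
\end{equation}
have total length at least $2-n^{-1/4}$. Given a chart, $\WW_n$ is the set of $A\in\K$ whose slope function $\theta$ agrees on $Z$ with an $n$-wrinkled function. Finally, $\WW$ is the set of $A\in\K$ such that, in each chart, $\dist_{L^2}(A,\WW_n)<\ell_{2n}^4$ for infinitely many $n$.
\end{definition}

\begin{proposition}[Density]\label{prop:dense}
The set $\WW$ is a dense $G_\delta$ in $\K$. In the setting \eqref{eq:example}, $A_*$ is a limit of fields $A\in\WW$ with $|A|\ge\frac12$ a.e.\ on $S\setminus S_D$.
\end{proposition}

\begin{proof}
The set $\WW$ is the intersection, over all charts and all $N$, of the open sets $\bigcup_{n\ge N}\{\dist(\cdot,\WW_n)<\ell_{2n}^4\}$. By Baire's theorem, it suffices to show in a fixed chart that $\dist(A,\WW_n)\to0$ for all $A$ in a dense subset of $\K$.

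\emph{Step 1: Reduction to piecewise affine slopes.} After a dilation, $A$ is defined on a convex neighborhood $S'$ of $\overline S$. The components $U_i$ of $S'\setminus\Lambda(Z)$ correspond to the components of $\R\setminus Z$, and one of them contains $S_D$. By \eqref{eq:rep} and \eqref{eq:mult},
\[
A=B[\theta,\kappa]+\sum_iA1_{U_i},
\]
where the terms are carried by disjoint sets and each satisfies \eqref{eq:GC}. Up to a small error we keep only finitely many $U_i$, among them the outer ones and the one containing $S_D$.

Next, we replace $\theta$ by its piecewise affine interpolant at a finite set of nodes in $Z$ which contains the endpoints of the retained gaps. The new lines are still disjoint in $S'$. As the nodes fill a dense subset of $Z$ containing all endpoints of gaps, the interpolants tend to $\theta$ in $W^{1,1}$. By Lemma~\ref{lem:ruled}(ii), the error is again small. So we may assume that $\theta$ is piecewise affine and that the sum is finite.

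\emph{Step 2: Adding wrinkles.} Set $\psi_n=0$. For $n<k\le2n$ and $\Delta\in\mathcal I_k$, define
\[
\psi_k=\psi_{k-1}+\tfrac1n\dist(\cdot,\partial\Delta)\quad\text{on }\Delta
\]
if $\Delta$ contains no node and $|\psi_{k-1}'|\le n^{-1/4}$ on $\Delta$. Otherwise let $\psi_k=\psi_{k-1}$ on $\Delta$. Note that $\psi_{k-1}$ is affine on $\Delta$. The increments $\psi_k'-\psi_{k-1}'$ are orthogonal in $L^2(-1,1)$ and bounded by $1/n$. Hence $\int|\psi_k'|^2\le2/n$, and $\{|\psi_{k-1}'|>n^{-1/4}\}$ has measure at most $2n^{-1/2}$. Moreover,
\[
|\psi_{2n}'|\le2n^{-1/4},\qquad|\psi_{2n}-\psi_k|\le\ell_k^4 .
\]
Thus $\vartheta_n=\theta+\psi_{2n}$ is $n$-wrinkled for large $n$, and it agrees with $\theta$ at the nodes. If $Z$ is empty, we take $\theta=0$, and we are done.

By \eqref{eq:J}, applied in $S'$, the lines defined by $\vartheta_n$ on $[a,b]$ are disjoint in a fixed convex neighborhood of $\overline S$ for large $n$. The fields
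\[
A_n=B[\vartheta_n,\kappa]+\sum_iA1_{U_i}
\]
belong to $\K$, since $B[\vartheta_n,\kappa]$ vanishes on the retained sets $U_i$. They tend to $A$ by Lemma~\ref{lem:ruled}(ii). A steep ruling of $A_n$ is a ruling of $B[\vartheta_n,\kappa]$ or a boundary chord of a retained $U_i$. In both cases its slope is given by $\vartheta_n$. Hence $A_n\in\WW_n$.

\emph{Step 3: The cantilever.} Let $\mathscr N$ consist of the fields $B[\theta,\kappa]$, in the original coordinates and with $[a,b]=[0,1]$, such that $\theta$ is continuous and piecewise smooth, $\theta(0)=\theta(1)=0$, $\sup|\theta'|<1$, and $\operatorname{ess\,inf}_{S\setminus S_D}|B[\theta,\kappa]|>\frac12$. Then $A_*\in\mathscr N$.

For $A\in\mathscr N$ and any chart, every point of $[\min Z,\max Z]\times\{0\}$ lies on a ruling, and the slopes of these rulings are piecewise smooth. Step 2 applies directly to this slope function, with the break points and the two endpoints as nodes, and with $A$ unchanged outside the two extreme chords. Indeed, a smooth function is within $C\ell_k^2$ of an affine one on $\Delta\in\mathcal I_k$. The perturbation tends to zero in the Lipschitz norm, so $A_n\in\mathscr N$ for large $n$. Baire's theorem in the closure of $\mathscr N$ concludes the proof.
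\end{proof}

We only use wrinkledness through the next lemma.

\begin{lemma}[Three rulings]\label{lem:three}
Let $A\in\WW$, fix a chart, and let $E\subset Z^\circ$ have positive measure. There are arbitrarily large $n$ with the following property. For each $k$ with $n<k\le2n$ there is a family of intervals $\Delta\in\mathcal I_k$, of total length at least $|E|/2$, such that $|\Delta\setminus E|\le\ell_k/50$, and every measurable $F\subset\Delta\cap E$ with $|\Delta\setminus F|\le\ell_k/20$ contains points $z_1,z_2,z_3$ with
\begin{equation}\label{eq:three}
z_2-z_1\ge\frac{\ell_k}4,\qquad z_3-z_2\ge\frac{\ell_k}4,\qquad|\gamma(z_1,z_2)-\gamma(z_2,z_3)|\ge\frac1{2n}.
\end{equation}
\end{lemma}

\begin{proof}
Along a sequence $n\to\infty$, choose $A_n\in\WW_n$ with $\|A-A_n\|\le\ell_{2n}^4$, and let $\vartheta_n$ be the associated $n$-wrinkled functions. Since $\sum_n\ell_{2n}^{-6}\|A-A_n\|^2<\infty$, we have $|A_n(x)-A(x)|=o(\ell_{2n}^3)$ for a.e.\ $x$.

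For a.e.\ $z\in E$, compare the kernels of $A(x)\ne0$ and $A_n(x)$ at a suitable point $x\in L_z$. We find a ruling of $A_n$ through $x$ which makes an angle $o(\ell_{2n}^3)$ with $L_z$, and it is steep for large $n$. As $\vartheta_n$ is $1$-Lipschitz, $|\theta(z)-\vartheta_n(z)|=o(\ell_{2n}^3)$. So the sets $E_n=E\cap\{|\theta-\vartheta_n|\le\ell_{2n}^2\}$ satisfy $|E\setminus E_n|\to0$.

Select the intervals $\Delta\in\mathcal I_k$ on which $\vartheta_n$ satisfies \eqref{eq:kink} and for which $|\Delta\setminus E_n|\le\ell_k/50$. By Lebesgue's density theorem and Chebyshev's inequality, they cover $E$ up to a set of measure $o(1)$, uniformly in $k$. Given $F$, the set $F\cap E_n$ misses less than a tenth of $\Delta$. We may thus pick $z_1,z_2,z_3\in F\cap E_n$ in the first, the central, and the last tenth of $\Delta$. The two difference quotients of $\dist(\cdot,\partial\Delta)$ are at least $\frac12$ and at most $-\frac12$, respectively. Hence $|\gamma(z_1,z_2)-\gamma(z_2,z_3)|\ge1/n-C\ell_k^{1/2}$.
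\end{proof}

\subsection{The release time of a ruling}\label{sec:release}
Let $A(t)=\nabla^2v(t)$ be a motion with $A(0)=A_0$. Fix a chart, and let $Z^\circ$, $\theta$, $\kappa$ be associated with $A_0$. By Fubini's theorem and Lemma~\ref{lem:ruled}(iii), almost every $z\in Z^\circ$ is \emph{regular} in the following sense. The restriction of $A(t)$ to $L_z$ is of class $W^{1,2}_{\rm loc}$ in $t$ with values in $L^2_{\rm loc}(L_z)$, and for each rational $t$:
\begin{itemize}
\item $\nabla v(t)$ is locally absolutely continuous along $L_z$, with derivative $A(t)u_z$;
\item a.e.\ $x\in L_z$ with $A(t,x)\ne0$ lies on a ruling of $A(t)$ with direction $\ker A(t,x)$;
\item if $A(t)u_z=0$ on $L_z$, then $A(t)$ is a constant multiple of $A_0$ on $L_z$.
\end{itemize}
For regular $z$ we define the \emph{release time}
\[
T(z)=\sup\{t\ge0:\ A(s)u_z=0\text{ on }L_z\text{ for all }s\le t\}.
\]
By continuity, $A(t)=m(t,z)A_0$ on $L_z$ for $t\le T(z)$, where $m(\cdot,z)$ is absolutely continuous.

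If $T(z)<\infty$, there are rational times $t\downarrow T(z)$ at which $L_z$ is not a ruling of $A(t)$. At these times,
\begin{equation}\label{eq:released}
A(t,x)u_z\ne0\quad\text{for a.e.\ }x\in L_z\text{ with }A(t,x)\ne0 .
\end{equation}
Consequently, the motion is locked if and only if, in each chart and for a.e.\ $z\in Z^\circ$ with $T(z)<\infty$, the function $m(\cdot,z)$ has a zero in $[0,T(z)]$. In particular, for a locked motion, on almost every bent ruling of $A_0$
\begin{equation}\label{eq:lockedform}
\sigma\text{ is constant, and }A(t)=m(t)A_0\text{ for }t\le\sigma .
\end{equation}

\begin{proposition}[Only flat rulings are released]\label{prop:release}
If $A_0\in\WW$, then $m(T(z),z)=0$ for a.e.\ $z\in Z^\circ$ with $T(z)<\infty$.
\end{proposition}

\begin{proof}
Suppose that the assertion fails on a set $E$ of regular points with $|E|>0$. We introduce a sequence of stopping times (Step 1). Comparing two neighboring strips at two consecutive stopping times (Steps 2 and 3) gives a lower bound for the dissipation in between. Summing over the scales yields a contradiction (Step 4).

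\emph{Step 1: Stopping times.} We write $p=\partial_1v$ and $\rho=A_{11}=\partial_1p$. For $|z|<2$, let
\[
d(t,z)=\int_{-1}^1|A(t,L_z(r))u_z|\,dr,\qquad a(t,z)=\frac12\int_{-1}^1\rho(t,L_z(r))J(z,r)\,dr .
\]
For $z\in E$, these functions are continuous in $t$. Moreover, $d(\cdot,z)=0$ on $[0,T(z)]$ and $a(T(z),z)=m(T(z),z)\kappa(z)\ne0$. By \eqref{eq:released}, the times
\[
t_k(z)=\min\{t:\ d(t,z)=\ell_k^{1/2}\}
\]
exist for large $k$ and decrease to $T(z)$.

For every $T_0$, the map $\mathbf a(z)=\big((t,r)\mapsto A(t,L_z(r))J(z,r)\big)$ is integrable in $z$ with values in $X=C([0,T_0];L^1(-1,1))$. By Lebesgue's differentiation theorem, we can shrink $E$, keeping $|E|>0$, and find $T_0$, $\eps>0$ and $k_0$ such that the following holds for $z\in E$ and $k\ge k_0$. We have $t_k(z)\le T_0$, and
\begin{equation}\label{eq:egorov}
\begin{gathered}
|a(\cdot,z)|\ge\eps\ \text{ on }[T(z),t_k(z)],\qquad\|\mathbf a(z)\|_X\le\frac1\eps,\\
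\int_{z-3\ell_k}^{z+3\ell_k}\|\mathbf a(z')-\mathbf a(z)\|_X\,dz'\le\frac{\eps\ell_k}{10}.
\end{gathered}
\end{equation}
From now on, constants may depend on $\eps$. Let $G(t,\cdot)$ be the Hardy--Littlewood maximal function of $z\mapsto1_{\{|z|<2\}}\int_{-1}^1|\dot A(t,L_z(r))|\,dr$. Then $G\in L^2((0,T_0)\times\R)$.

\emph{Claim.} Let $n$ be large, $n<k\le2n$ and $\Delta\in\mathcal I_k$. Let $z,z_1,z_2,z_3\in\Delta\cap E$ satisfy \eqref{eq:three} and $t_{k+1}(z_i)\ge t_{k+1}(z)$ for $i=1,2,3$. Then
\begin{equation}\label{eq:claim}
\int_{t_{k+1}(z)}^{t_k(z)}G(s,z)\,ds\ge\frac cn .
\end{equation}

To prove this, write $\ell=\ell_k$ and recall that $\ell_{k+1}^{1/2}=\ell^2$. By continuity there are rational times $t_{k+1}(z)<t<t'<t_k(z)$ with
\begin{equation}\label{eq:times}
d(t,z_i)\le2\ell^2\quad(i=1,2,3),\qquad\tfrac12\ell^{1/2}\le d(t',z)\le\ell^{1/2}.
\end{equation}
For $i=1,2$ and $|r|\le1$, let $\langle w\rangle_i(r)$ be the mean of a function $w$ over the horizontal segment from $L_{z_i}(r)$ to $L_{z_{i+1}}(r)$. With $\gamma_i=\gamma(z_i,z_{i+1})$, this segment has length $(z_{i+1}-z_i)(1+\gamma_ir)\ge\ell/5$. It lies in the thin parallelogram
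\[
N=\{L_z(r)+se_1:\ |r|\le1,\ |s|\le2\ell\}.
\]
By \eqref{eq:egorov} and the definition of $G$,
\begin{equation}\label{eq:N}
\int_N|A(t')|\le C\ell,\qquad\int_N|\dot A(s)|\le C\ell\,G(s,z).
\end{equation}
We study the difference $\Phi(s,r)=\langle\rho(s)\rangle_1(r)-\langle\rho(s)\rangle_2(r)$ at $s=t$ and at $s=t'$.

\emph{Step 2: At time $t$, the two strips differ.} By \eqref{eq:times}, $p(t)$ varies by at most $2\ell^2$ along each segment $L_{z_i}([-1,1])$. Hence the function
\[
r\mapsto p(t,L_{z_{i+1}}(r))-p(t,L_{z_i}(r))=(z_{i+1}-z_i)(1+\gamma_ir)\langle\rho(t)\rangle_i(r)
\]
is within $4\ell^2$ of its mean, which is $\int_{z_i}^{z_{i+1}}a(t,z')\,dz'$. Let $\kappa_i$ be the mean of $a(t,\cdot)$ over $(z_i,z_{i+1})$. Then $|\kappa_i|\ge\eps/2$ by \eqref{eq:egorov}, and
\[
\Phi(t,r)=\frac1{1+\gamma_2r}\Big(\kappa_1\frac{1+\gamma_2r}{1+\gamma_1r}-\kappa_2\Big)+O(\ell).
\]
The derivative of the bracket is $\kappa_1(\gamma_2-\gamma_1)/(1+\gamma_1r)^2$. It has a fixed sign, and modulus at least $c/n$ by \eqref{eq:three}. Since $\ell\ll1/n$, on one of the intervals $(-1,-\frac12)$ and $(\frac12,1)$ the function $\Phi(t,\cdot)$ has a fixed sign and modulus at least $c/n$. Let $\zeta\ge0$ be a fixed smooth function with integral one and compact support in that interval. Then
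\begin{equation}\label{eq:first}
\Big|\int_{-1}^1\zeta\omega\,\Phi(t,\cdot)\Big|\ge\frac cn\qquad\text{for every measurable }\omega\colon[-1,1]\to[\tfrac12,\tfrac32].
\end{equation}

\emph{Step 3: At time $t'$, the two strips agree.} At a.e.\ point of $L_z([-1,1])$ with $A(t')\neq0$ we have $|A(t')u_z|=|A(t')|\,|\nu\cdot u_z|$, where $\nu$ is the unit normal of the ruling of $A(t')$ through that point. By \eqref{eq:egorov}, the integral of $|A(t')|$ over this segment lies between $c$ and $C$. So, by \eqref{eq:times}, the segment meets a ruling with $|\nu\cdot u_z|\le C\ell^{1/2}$ and a ruling with $|\nu\cdot u_z|\ge c\ell^{1/2}$.

Let $\theta(z)+\delta_0$ be the slope of the first of these, so that $|\delta_0|\le C\ell^{1/2}$. Every point of $N$ has horizontal distance at most $2|\delta_0|+2\ell$ from it. By \eqref{eq:noncross}, the ruling through $x\in N\cap\Sigma(A(t'))$ has slope $\theta(z)+\delta(x)$ with
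\[
|\delta(x)-\delta_0|\le(|\delta_0|+\ell)/10 .
\]
Applied to the second ruling, this gives $|\delta_0|\ge c\ell^{1/2}$. Therefore $\delta/\delta_0\in[\frac12,\frac32]$.

Let $N_r$ be the horizontal section of $N$ at height $r$. Let $\omega(r)$ be the maximum of $\delta/\delta_0$ on $N_r\cap\Sigma(A(t'))$, with $\omega(r)=1$ if this set is empty. Again by \eqref{eq:noncross}, $|\delta-\delta_0\omega(r)|\le\ell$ on this set. Since $A(t')(u_z+\delta e_1)=0$ a.e.\ on $N\cap\Sigma(A(t'))$, we obtain at time $t'$
\[
\nabla p\cdot u_z=-\delta_0\,\omega(r)\,\rho+O(\ell|A|)\quad\text{a.e.\ in }N .
\]
Put $q(r)=\int_{N_r}|A(t')|\,dx_1$. The vectors $u_{z_i}$ differ from $u_z$ by at most $\ell$. Hence
\[
\frac{\rm d}{{\rm d}r}\langle p\rangle_i=-\delta_0\,\omega\,\langle\rho\rangle_i+O(q),\qquad|\langle p\rangle_1-\langle p\rangle_2|\le q .
\]
We subtract the identities for $i=1,2$, multiply by $\zeta$, and integrate by parts. With \eqref{eq:N} this gives
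\begin{equation}\label{eq:second}
\Big|\int_{-1}^1\zeta\omega\,\Phi(t',\cdot)\Big|\le\frac C{|\delta_0|}\int_{-1}^1q\le C\ell^{1/2}.
\end{equation}
On the other hand, \eqref{eq:N} shows
\[
\int_{-1}^1|\Phi(t',r)-\Phi(t,r)|\,dr\le C\int_t^{t'}G(s,z)\,ds .
\]
Since $\ell^{1/2}\ll1/n$, the estimates \eqref{eq:first} and \eqref{eq:second} imply \eqref{eq:claim}.

\emph{Step 4: Summation over the scales.} Let $n$ be as in Lemma~\ref{lem:three}, let $n<k\le2n$, and let $\Delta$ be one of the intervals provided there. Call $z\in\Delta\cap E$ \emph{early} if
\[
|\{z'\in\Delta\cap E:\ t_{k+1}(z')<t_{k+1}(z)\}|\le\ell_k/50 .
\]
By considering a quantile of $t_{k+1}$, we see that the early points have measure at least $\ell_k/50$. If $z$ is early, the set $F=\{z'\in\Delta\cap E:t_{k+1}(z')\ge t_{k+1}(z)\}$ satisfies $|\Delta\setminus F|\le\ell_k/20$. So it contains three points with \eqref{eq:three}, and \eqref{eq:claim} holds for $z$.

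Thus, for each of the $n$ values of $k$, the inequality \eqref{eq:claim} holds on a subset of $E$ of measure at least $|E|/100$. For fixed $z$, the intervals $(t_{k+1}(z),t_k(z))$ are disjoint. Summation gives
\[
\int_E\int_{T(z)}^{t_n(z)}G(s,z)\,ds\,dz\ge c|E|
\]
for arbitrarily large $n$. The left-hand side tends to zero by dominated convergence. This contradiction concludes the proof.
\end{proof}

\subsection{The local slope}
We start with the infinitesimal counterpart of Proposition~\ref{prop:release}.

\begin{lemma}[Infinitesimal locking]\label{lem:inf}
Let $A_0\in\WW$, and let $w\in W^{2,2}(S)$ be affine along every ruling of $A_0$. Then $\nabla^2w(x)\in\R A_0(x)$ for a.e.\ $x$ with $A_0(x)\ne0$.
\end{lemma}

\begin{proof}
Fix a chart. On $\Lambda(Z)$ we have $u_z\cdot\nabla^2w\,u_z=0$. So it suffices to show that $q(z,r)=\partial_1w(L_z(r))$ is independent of $r\in(-1,1)$ for a.e.\ $z\in Z^\circ$.

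Suppose not. For a.e.\ $r$, the function $\partial_1w(\cdot,r)$ is in $W^{1,2}(-3,3)$ and hence $\frac12$-H\"older continuous. We find three distinct such heights $r_1,r_2,r_3$ and a set $E\subset Z^\circ$ of positive measure on which $|q(\cdot,r_1)-q(\cdot,r_2)|\ge c$. For $z,z'\in E$,
\[
\frac{w(L_{z'}(r_i))-w(L_z(r_i))}{z'-z}=(1+r_i\gamma(z,z'))\,q(z,r_i)+O(|z-z'|^{1/2}),
\]
and the left-hand side is affine in $r_i$. Choose $c_i\ne0$ with $\sum c_i=\sum c_ir_i=0$. Set $q_0(z)=\sum c_iq(z,r_i)$ and $q_1(z)=\sum c_ir_iq(z,r_i)$. Then
\[
q_0(z)+\gamma(z,z')q_1(z)=O(|z-z'|^{1/2}).
\]
The numbers $q_0,q_1$ both vanish only if the three values $q(z,r_i)$ coincide. Hence $|q_0|+|q_1|\ge c$ on $E$.

Now take $z_1,z_2,z_3\in\Delta\cap E$ as in Lemma~\ref{lem:three}, and use the last identity with $z=z_2$ and $z'=z_1,z_3$. As $|\gamma|\le\frac1{20}$, we first get $|q_1(z_2)|\ge c$. Then we get $|\gamma(z_1,z_2)-\gamma(z_2,z_3)|\le C\ell_k^{1/2}$. This contradicts \eqref{eq:three} for large $n$.
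\end{proof}

\begin{lemma}[Generic fields]\label{lem:generic}
There is a dense $G_\delta$ subset $\GG\subset\WW$ of $\K$ such that each $A_0\in\GG$ has the following properties.
\begin{itemize}
\item[(G1)] $A_0\ne0$ a.e.\ on $\Sigma(A_0)$.
\item[(G2)] If $B\in\K$ and $\cof A_0:B=0$ a.e., then $B\in\HH(A_0)$.
\item[(G3)] $A_0$ is essentially unbounded near every point of $\Sigma(A_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $A\mapsto|\{A\ne0\}|$ is lower semicontinuous on $\K$. So its points of continuity form a dense $G_\delta$. Let $A_0$ be such a point. Let $B\in L^2_{\rm loc}(S;\R^{2\times2}_{\rm sym})$ satisfy \eqref{eq:GC}, $B=0$ on $S_D$, and $\cof A_0:B=0$. Then the dilations $(A_0+\eps B)^\lambda$ belong to $\K$. For all but countably many $\eps$, the set $\{A_0+\eps B\ne0\}$ equals $\{A_0\ne0\}\cup\{B\ne0\}$ up to a null set. Letting $\lambda\uparrow1$, and $\eps\to0$ fast enough, we conclude from continuity that $B=0$ a.e.\ on $\{A_0=0\}$.

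Two symmetric $2\times2$ matrices $F_1,F_2$ of rank one are parallel if and only if $\cof F_1:F_2=0$. This gives (G2). The choice $B=B[\theta,1_Z]$ in each chart gives (G1).

For (G3), it suffices to show that $X=\{A\in\K:0<\|A\|_{L^\infty(U)}\le N\}$ is nowhere dense for each rational disc $U\Subset S$ and each $N$. Given $A\in X$, we multiply it by a large fixed constant on families of rulings of small positive measure on which $|A|$ is bounded from below somewhere in $U$. By \eqref{eq:mult}, this produces fields in $\K$ which are arbitrarily close to $A$ and have $L^\infty(U)$-norm larger than $N$. They lie outside $\overline X$, so $\overline X$ contains no ball.
\end{proof}

\begin{proposition}[Local slope]\label{prop:slope}
Let $A_0\in\WW$ satisfy {\rm(G1)} and {\rm(G2)}. Then \eqref{eq:slope} holds for all $A\in\HH(A_0)$ with $\Sigma(A)=\Sigma(A_0)$.
\end{proposition}

\begin{proof}
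The inequality ``$\ge$'' is clear, since $\HH(A_0)\subset\K$ is a linear space. For the converse, let $A_j\to A$ in $\K$ realize the slope, and set $\eps_j=\|A_j-A\|_D$. We may assume $B_j=(A_j-A)/\eps_j\wto B=\nabla^2w$. By Lemma~\ref{lem:load}, $|\partial\phi_0|(A)=(-\phi_0'(A)[B])^+$. As $\|B\|_D\le1$, it remains to show $B\in\HH(A_0)$.

From $\det A_j=\det A=0$ we get
\begin{equation}\label{eq:lin}
\cof A:B_j=-\eps_j\det B_j .
\end{equation}
The right-hand side tends to zero in $L^1$, so $\cof A:B=0$. This means that $w$ is affine along almost every bent ruling of $A$. These are rulings of $A_0$, and they are dense in $\Sigma(A)=\Sigma(A_0)$. Since $w$ is continuous, it is affine along every ruling of $A_0$. By Lemma~\ref{lem:inf} and (G1), $B\in\R A_0$ a.e.\ on $\Sigma(A_0)$.

On the open set $S\setminus\Sigma(A_0)$, \eqref{eq:lin} gives $\det B_j=0$, and hence $\det B=0$ by weak continuity. Thus $B\in\K$ and $\cof A_0:B=0$. We conclude by (G2).
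\end{proof}

\section{Relation between 3D and 2D setting}\label{sec:relation}

\subsection{$\Gamma$-convergence}
For $y^h\in\mathscr S_h$ let $G^h=h^{-1}\big(((\nabla_hy^h)^\top\nabla_hy^h)^{1/2}-\Id\big)$. We rely on the following result of \cite[Theorem 4.1 and proof of Theorem 6.1]{FJM}. \emph{If $G^h$ is bounded in $L^2(\Omega)$, then, along a subsequence, $\nabla_hy^h\to(\nabla y\,|\,b)$ in $L^2$ for a $W^{2,2}$ isometric immersion $y$, and $G^h\wto G$. The upper left $2\times2$ block of $G$ has the form $G_0(x')-x_3A(x')$, where $A$ is the second fundamental form of $y$.} The next lemma is a routine adaptation of \cite{FJM}.

\begin{lemma}\label{lem:gamma}
{\rm(i)} We have $\phi_h\ge-C$. Every sequence with bounded energy has a subsequence with $y^h\to A\in\K$, and then $\liminf\phi_h(y^h)\ge\phi_0(A)$. For two such sequences, $\liminf\mathcal D_h(y_1^h,y_2^h)\ge\|A_1-A_2\|_D$.

{\rm(ii)} Every $A\in\K$ has a recovery sequence.

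{\rm(iii)} If \eqref{eq:compat} holds, then $\mathcal D_h(y^h_1,y^h_2)\to\|A_1-A_2\|_D$ for any two recovery sequences.
\end{lemma}

\begin{proof}
(i) By the clamping condition and Poincar\'e's inequality, the load term is bounded by $C+Ch\|G^h\|_{L^2(\Omega)}$. This gives the lower bound for $\phi_h$ and compactness. Let $\chi_h$ be the indicator function of $\{|G^h|\le h^{-1/2}\}$. Then $\chi_hG^h\wto G$, and by frame indifference
\begin{equation}\label{eq:taylor}
\frac1{h^2}\int_\Omega W(\nabla_hy^h)=\frac12\int_\Omega Q_W^3(\chi_hG^h)+\frac1{h^2}\int_\Omega(1-\chi_h)W(\nabla_hy^h)+o(1).
\end{equation}
Moreover, $\int_\Omega Q^3_W(G)\ge\int_SQ_W(A)$, with equality only for
\begin{equation}\label{eq:optimal}
G=-x_3\big(A^*+a_W(A)\otimes e_3+e_3\otimes a_W(A)\big).
\end{equation}
This proves the lower bound for the energies. For $\mathcal D_h$, we argue in the same way with $G_1^h-G_2^h$ and the product of the two indicator functions.

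(ii) Dilate $A$, keep finitely many families of steep rulings, and remove the rulings on which $|\kappa|$ is large. By \eqref{eq:mult} and Lemma~\ref{lem:ruled}(ii), this approximates $A$ by bounded fields which satisfy \eqref{eq:GC} near $\overline S$ and vanish near $\overline{S_D}$. By a diagonal argument it suffices to treat such fields.

Then $y=y_A\in W^{2,\infty}$. Let $b_h$ and $d_h$ be the mollifications at scale $h$, with an even kernel, of $b$ and of $d=-2Ra_W(A)$. Set
\[
y^h=y+hx_3b_h+\tfrac12h^2x_3^2d_h .
\]
For small $h$, the clamping condition holds, and $\nabla_h^2y^h$ is uniformly bounded. The functions $(b_h-b)/h$, $\nabla b_h-\nabla b$, $d_h-d$ and $h\nabla d_h$ are bounded and tend to zero in $L^2$. Hence $G^h$ is bounded and tends to \eqref{eq:optimal} in $L^2$. As $\eps_h\to0$, we obtain a recovery sequence.

(iii) For a recovery sequence, \eqref{eq:taylor} shows that $G$ is given by \eqref{eq:optimal}, that $\chi_hG^h\to G$ strongly, and that $h^{-2}W(\nabla_hy^h)$ converges in $L^1$. By the triangle inequality and \eqref{eq:compat}, $h^{-2}D^2(\nabla_hy_1^h,\nabla_hy_2^h)$ is equi-integrable. It converges in measure to $Q_D^3(G_1-G_2)$. The integral of this function is $\|A_1-A_2\|_D^2$, because $a_W=a_D$.
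\end{proof}

\subsection{Time-discrete solutions in 2D}
Time-discrete solutions $A_\tau$ in 2D are defined by exact minimization in \eqref{eq:scheme}, with $(\K,\phi_0,\|\cdot\|_D)$ in place of $(\mathscr S_h,\phi_h,\mathcal D_h)$. They exist because $\K$ is weakly closed.

\begin{proposition}\label{prop:MM}
Let $A_0$, $\bar A$, $f$ and $T$ be as in Theorem~\ref{th:3D}{\rm(iii)}. Then, as $\tau\to0$, any time-discrete solutions $A_\tau$ starting at $A_0$ converge to $\bar A$ in $L^2(S)$, uniformly on $[0,T]$.
\end{proposition}

\begin{proof}
Under either hypothesis, $|M(\bar A)|\le C|\bar A|$ on $S\setminus S_D$ for $t\le T$. By \eqref{eq:ODE}, $\partial_t\bar A=\mu\bar A$, where $\mu$ is bounded and constant along the rulings of $A_0$. Thus $c|A_0|\le|\bar A|\le C|A_0|$. The residual $\Xi=\mu\,\C_D\bar A+\C_W\bar A-M(\bar A)$ satisfies
\begin{equation}\label{eq:residual}
\Xi\perp\HH(A_0)\text{ in }L^2,\qquad|\Xi|\le C|A_0|\text{ on }S\setminus S_D .
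\end{equation}

\emph{Step 1: The energy-dissipation inequality.} We apply the compactness theory for minimizing movements \cite[Sections 3.1--3.4]{AGS} with the weak $L^2$ topology. Along a subsequence, there are a motion $A$ and a bounded function $e\ge0$ such that $A_\tau(t)\wto A(t)$ and $\phi_0(A_\tau(t))\to\phi_0(A(t))+e(t)$ for all $t$. De Giorgi's variational interpolants $\tilde A_\tau(t)$ have the same two limits for a.e.\ $t$, and
\begin{equation}\label{eq:EDI}
\phi_0(A(t))+e(t)+\frac12\int_0^t\|\dot A\|_D^2+\frac12\int_0^t\liminf_{\tau\to0}|\partial\phi_0|^2(\tilde A_\tau)\le\phi_0(A_0).
\end{equation}
The load is weakly continuous, so $e(t)=\lim\frac12\int_SQ_W(A_\tau(t)-A(t))$. The same formula holds with $\tilde A_\tau$ for a.e.\ $t$.

We use \eqref{eq:young} at $\tilde A_\tau(t)$ with the tangent vector $g[\tilde A_\tau(t)]$, where $g$ is bounded and continuous. Lemma~\ref{lem:weak}(ii) and Lemma~\ref{lem:load} give
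\begin{equation}\label{eq:slopelsc}
\tfrac12\liminf_{\tau\to0}|\partial\phi_0|^2(\tilde A_\tau(t))\ge-\phi_0'(A(t))[V]-\tfrac12\|V\|_D^2-Ce(t),\qquad V=g[A(t)],
\end{equation}
where $C$ depends on $g$ only through $\sup|g|$. As in Lemma~\ref{lem:EL}, this extends to bounded Borel functions $g$.

\emph{Step 2: Use of locking.} By Proposition~\ref{prop:release}, $A$ is locked. In view of \eqref{eq:lockedform}, we may take $V=1_{\{\sigma>t\}}\mu A$ in \eqref{eq:slopelsc}. Put $X=\dot A-V$. By the chain rule, \eqref{eq:EDI} becomes
\begin{equation}\label{eq:EDI2}
e(t)+\frac12\int_0^t\|X\|_D^2+\int_0^t\!\!\int_S\big(\C_DV+\C_WA-M(A)\big):X\le C\int_0^te .
\end{equation}
Let $\eta(t,x)=\int_0^t|X(s,x)|\,ds$. For $t<\sigma(x)$ we have $\partial_t(A-\bar A)=\mu(A-\bar A)+X$, so $|A-\bar A|\le C\eta$. For $t\ge\sigma(x)$, this estimate at time $\sigma(x)$ gives $|A_0|\le C\eta$, and $\dot A=X$ gives $|A|\le\eta$. With \eqref{eq:residual} we obtain
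\[
|A-\bar A|+|V-\mu\bar A|+1_{\{\sigma\le t\}}|\Xi|\le C\eta\quad\text{on }S\setminus S_D .
\]
On $S_D$, the fields $A$, $\bar A$, $V$ and $X$ vanish. Moreover, $1_{\{\sigma>t\}}X\in\HH(A_0)$ by \eqref{eq:lockedform} and \eqref{eq:mult}, so this field is orthogonal to $\Xi$. As $M$ is Lipschitz, the integral over $S$ in \eqref{eq:EDI2} has modulus at most $C\|\eta\|\|X\|$.

Since $\|\eta(s)\|^2\le T\int_0^s\|X\|^2$, the function $\Psi(t)=e(t)+\int_0^t\|X\|^2$ satisfies $\Psi(t)\le C\int_0^t\Psi$ on $[0,T]$. So $\Psi=0$. This means that $A=\bar A$ and that $A_\tau(t)\to\bar A(t)$ strongly for every $t\le T$. The convergence is uniform because $\|A_\tau(t)-A_\tau(s)\|\le C(|t-s|+\tau)^{1/2}$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Locking and solutions in 2D}
Theorem~\ref{th:lock} follows from Propositions~\ref{prop:dense} and~\ref{prop:release}, together with the characterization of locked motions after \eqref{eq:released}.

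The following observation will be used twice. Let $A$ be a locked curve of maximal slope starting at $A_0$. In \eqref{eq:EL} we take $B=g[A(t)]$, where $g$ is the indicator function of a family of bent rulings of $A_0$ with $\sigma>t$. By \eqref{eq:lockedform} and \eqref{eq:fubini}, the moment balance \eqref{eq:ODE} holds on almost every bent ruling $L$ for a.e.\ $t<\sigma$. Since $M$ is bounded,
\begin{equation}\label{eq:mbound}
\Big|\dot m+\frac{Q_W(\Theta)}{Q_D(\Theta)}\,m\Big|\le C\,\mathcal H^1(L)\Big(\int_L|A_0|\,d\mathcal H^1\Big)^{-1}\quad\text{up to the first zero of }m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:2D}]
Let $\GG$ be as in Lemma~\ref{lem:generic}. Part (i) is Proposition~\ref{prop:slope}.

For (ii), let $A$ be either a curve of maximal slope starting at $A_0$ or the solution of \eqref{eq:locked}. In the first case $A$ is locked by Theorem~\ref{th:lock}. So \eqref{eq:mbound} holds in both cases. Fix $t>0$. By \eqref{eq:mbound}, there is $C_t$ such that $m>0$ on $[0,t]$ for almost every ruling on which the mean of $|A_0|$ exceeds $C_t$. Almost every such ruling is therefore a ruling of $A(t)$.

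In a fixed chart, the mean of $|A_0|$ over $L_z$ is at least $c|\kappa(z)|$, while $|A_0|\le C|\kappa(z)|$ on $L_z([-1,1])$. So, by (G3), these rulings are dense in $\Sigma(A_0)$. As limits of rulings are rulings, \emph{every} ruling of $A_0$ is a ruling of $A(t)$. Hence $\cof A_0:A(t)=0$. By (G2) we get $A(t)\in\HH(A_0)$ and $\Sigma(A(t))=\Sigma(A_0)$.

By (i), the slope at $A(t)$ is the norm of the gradient of $\phi_0$ in the Hilbert space $(\HH(A_0),\|\cdot\|_D)$. By the equality case of Young's inequality, $A$ is a curve of maximal slope if and only if it solves \eqref{eq:locked}. This gives both existence and uniqueness.
\end{proof}

\subsection{Passage from 3D to 2D}

\begin{proof}[Proof of Theorem~\ref{th:3D}]
(i) The functions $\beta_h$ are bounded in $L^2(0,\infty)$. By Lemma~\ref{lem:gamma}(i), along a subsequence $\beta_h\wto\beta$ and $y^h(t)\to A(t)$ for all rational $t$, with $\|A(t)-A(s)\|_D\le|\int_s^t\beta|$. So $A$ extends to a motion with $\|\dot A\|_D\le\beta$. For arbitrary $t$, each limit point $A'$ of $y^h(t)$ satisfies $\|A'-A(s)\|_D\le|\int_s^t\beta|$ for rational $s$, and thus equals $A(t)$. Lower semicontinuity gives \eqref{eq:EI}, and Theorem~\ref{th:lock} gives the last assertion.

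(ii) Choose $A_0^k\in\WW$ with $\|A_0^k-A_0\|\le2^{-k}$, and recovery sequences $(y_0^{h,k})_h$ for them. Enumerate the nonnegative rationals. By (i) and a contradiction argument, there are $h_k\downarrow0$ such that the following holds for $h\le h_k$. First, $y_0^{h,k}$ and its energy are within $1/k$ of their limits. Second, at the first $k$ rational times, each dissipative evolution starting at $y_0^{h,k}$ is within $1/k$ in $W^{1,2}(\Omega)$ of a locked motion $A^k$ with
\begin{equation}\label{eq:Ak}
A^k(0)=A_0^k,\qquad\phi_0(A^k(t))+\alpha\int_0^t\|\dot A^k\|_D^2\le\phi_0(A_0^k)\quad\text{for all }t.
\end{equation}
Set $y_0^h=y_0^{h,k}$ for $h_{k+1}<h\le h_k$. This is a recovery sequence for $A_0$. If $A$ is a limit of dissipative evolutions starting from it, then along a sequence $k\to\infty$ there are locked motions $A^k$ with \eqref{eq:Ak} and $A^k(t)\wto A(t)$. This holds first for rational $t$, and then for all $t$ by equicontinuity.

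Pass to a subsequence such that the fields $\Pi_k(s)$ of Lemma~\ref{lem:weak}(i) converge for all rational $s$. Fix $t>0$. Let $U$ be the set of points at which the flattening time $\sigma_k$ of $A^k$ exceeds $t$ for infinitely many $k$. Where $\sigma_k\le t$, we have $|A_0^k|^2\le t\int_0^t|\dot A^k|^2$. As $A_0^k\to A_0$ a.e., Fatou's lemma and \eqref{eq:Ak} give $\int_{S\setminus U}|A_0|^2\le Ct$.

For a.e.\ $x\in U$ with $A_0(x)\ne0$ and rational $s\le t$, we have $\Pi_k(s,x)=A_0^k(x)/\tr A_0^k(x)$ for infinitely many $k$. Hence $\Pi(s,x)=A_0(x)/\tr A_0(x)$ and $A(s,x)\in\R A_0(x)$. By continuity, $T_A(x)\ge t$.

(iii) Let $\operatorname{err}(h,\tau)$ be the supremum of
\[
\|Y^j-y_{\bar A(j\tau)}\|_{W^{1,2}(\Omega)}+|\phi_h(Y^j)-\phi_0(\bar A(j\tau))|
\]
over all $j\le T/\tau$ and all time-discrete solutions starting at $y_0^h$. Let $\operatorname{err}(0,\tau)$ be the analogous quantity in 2D. By Proposition~\ref{prop:MM}, $\operatorname{err}(0,\tau)\to0$ as $\tau\to0$. We claim that, for fixed $\tau>0$,
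\begin{equation}\label{eq:err}
\limsup_{h\to0,\ \tau'\to\tau}\operatorname{err}(h,\tau')\le\operatorname{err}(0,\tau).
\end{equation}
Indeed, suppose that the iterates $Y^{j-1}$ form a recovery sequence for some $A^{j-1}$. Compare $Y^j$ in \eqref{eq:scheme} with recovery sequences of arbitrary elements of $\K$. By Lemma~\ref{lem:gamma}, every limit point $A^j$ of $Y^j$ solves the 2D incremental problem, and the values of the incremental functionals converge. Both of their terms are lower semicontinuous, so $Y^j$ is a recovery sequence for $A^j$. Induction on $j$ proves \eqref{eq:err}.

Choose $s_k\downarrow0$ such that $\operatorname{err}(0,\tau)\le1/k$ for $\tau\le s_k$. By \eqref{eq:err} and compactness, there are $h_k\downarrow0$ with $\operatorname{err}(h,\tau)\le2/k$ for all $h\le h_k$ and $\tau\in[s_{k+1},s_k]$. Set $\tau_h^*=s_{k+1}$ for $h_{k+1}<h\le h_k$. If $\tau_h^*\le\tau_h\to0$, then $\tau_h\in[s_{i+1},s_i]$ for some $i=i(h)\to\infty$ with $h\le h_i$. Hence $\operatorname{err}(h,\tau_h)\to0$, which implies the assertion.
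\end{proof}

\begin{rem}
If $|\bar A|\ge c$ on $S\setminus S_D$, then (G1) and (G2) hold trivially. By Proposition~\ref{prop:slope}, the limit in Theorem~\ref{th:3D}(iii) is then a curve of maximal slope on $[0,T]$. For $f=0$, the same is true whenever $A_0\in\GG$.
\end{rem}

\subsection{The cantilever}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
A field $B\in\K$ satisfies $\cof A_*:B=0$ if and only if $B=\kappa(x_1)\,e_1\otimes e_1$. These cylinders form the space $\HH(A_*)$.

\emph{Step 1: Curves of maximal slope twist at once.} We show that, for all but one $f_0$, no curve of maximal slope starting at $A_*$ stays in $\HH(A_*)$ on a time interval $[0,t_0]$ with $t_0>0$.

Suppose that $A$ does. By Lemma~\ref{lem:EL}, it solves \eqref{eq:locked} on $[0,t_0]$. For a cylinder, $y_3$ does not depend on $x_2$, so the load does no work. Hence
\[
A(t)=\kappa(t)A_*,\qquad\kappa(t)=e^{-\lambda t},\qquad\lambda=\frac{Q_W(e_1\otimes e_1)}{Q_D(e_1\otimes e_1)}.
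\]
Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\chi\not\equiv0$. For $s\in\R$ and small $\eps$, the fields $B[\eps s\chi,\kappa+\eps\dot\kappa]$, with $[a,b]=[0,1]$, belong to $\K$. Their derivative at $\eps=0$ is $\dot A+s\kappa B_\chi$, where
\[
B_\chi(x)=-\begin{pmatrix}x_2\chi'(x_1)&\chi(x_1)\\ \chi(x_1)&0\end{pmatrix}.
\]
So \eqref{eq:EL} holds with $B=B_\chi$ for a.e.\ $t<t_0$. Letting $t\to0$, we find
\begin{equation}\label{eq:torque}
\int_S(\C_W-\lambda\C_D)A_*:B_\chi=\int_SM(A_*):B_\chi .
\end{equation}
The left-hand side does not depend on $f_0$. It vanishes for isotropic materials, because then $(\C_W-\lambda\C_D)(e_1\otimes e_1)$ is diagonal.

The right-hand side is the derivative at $\eps=0$ of
\[
\int_Sf\cdot y_\eps=\frac{f_0}2\int_S(1-x_2^2)\,e_3\cdot R_\eps e_2,
\]
where $y_\eps$ and $R_\eps$ belong to $B[\eps\chi,1]$. The frame $R$ of $A_*$ satisfies $Re_2=e_2$, and its normal is $b=(-\sin x_1,0,\cos x_1)$ for $x_1>0$. By \eqref{eq:frames}, the derivative $w$ of $R_\eps e_2=R_\eps R^\top e_2$ at $\eps=0$ vanishes on $S_D$ and solves $\partial_iw=RK_i(B_\chi)e_2=(B_\chi)_{2i}\,b$. Thus $w=-\int_0^{x_1}\chi b$, and
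\[
\int_SM(A_*):B_\chi=-\frac{2f_0}3\int_0^1\!\!\int_0^{x_1}\chi(s)\cos s\,ds\,dx_1 .
\]
The double integral is positive. So \eqref{eq:torque} holds for exactly one value of $f_0$, which we exclude from now on.

\emph{Step 2: Proof of {\rm(i)}.} Take the recovery sequence for $A_*$ constructed in the proof of Theorem~\ref{th:3D}(ii). Suppose that a limit $A$ is a curve of maximal slope. Let $A^k$ be the locked motions from that proof. They satisfy \eqref{eq:Ak} with $\alpha=1$, and $\dot A^k\wto\dot A$. By the energy identity in Lemma~\ref{lem:EL},
\[
\limsup_{k\to\infty}\int_0^t\|\dot A^k\|_D^2\le\phi_0(A_*)-\phi_0(A(t))=\int_0^t\|\dot A\|_D^2 .
\]
So $\dot A^k\to\dot A$ strongly in $L^2((0,t)\times S)$ for every $t$. Along a subsequence, $A^k(\cdot,x)\to A(\cdot,x)$ locally uniformly for a.e.\ $x$. Hence $A$ is locked.

Now \eqref{eq:mbound} applies, and $|A_*|=1$ on every bent ruling. Therefore $\sigma\ge t_0$ a.e.\ on $S\setminus S_D$ for some $t_0>0$, and $A(t)\in\HH(A_*)$ for $t\le t_0$. This contradicts Step 1.

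\emph{Step 3: Proof of {\rm(ii)}.} Suppose that the assertion fails for some neighborhood of $A_*$. Choose $A_0^k\in\GG$ in this neighborhood with $A_0^k\to A_*$, and a recovery sequence for each $A_0^k$. By assumption and Theorem~\ref{th:2D}(ii), a subsequence of the assigned curves converges to the solution $A^k$ of \eqref{eq:locked} with datum $A_0^k$.

For each $k$, select a member of this subsequence with thickness $h_k<1/k$, with initial energy within $1/k$ of $\phi_0(A_0^k)$, and within $1/k$ of $A^k$ at time zero and at the first $k$ rational times. The selected initial data form a recovery sequence for $A_*$. By assumption again, a subsequence of the selected curves converges to a curve of maximal slope $A$ starting at $A_*$.

The fields $A^k(t)$ are bounded in $L^2$, so $A^k(t)\wto A(t)$ for rational $t$. Passing to the limit in $\cof A_0^k:A^k(t)=0$ gives $\cof A_*:A(t)=0$. By continuity, $A(t)\in\HH(A_*)$ for all $t$. This contradicts Step 1.
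\end{proof}

\begin{rem}
The method of \cite{SS}, as used in \cite{FK,NR}, rests on the lower semicontinuity of slopes. Here this property fails already within the 2D model. If $\GG\ni A^k\to A_*$, weak limits of elements of $\HH(A^k)$ lie in $\HH(A_*)$. So \eqref{eq:slope} gives $\limsup_k|\partial\phi_0|(A^k)\le\lambda\|A_*\|_D$. On the other hand, if \eqref{eq:torque} fails, then \eqref{eq:young} with $V=-\lambda A_*+sB_\chi$ and suitable small $s$ gives $|\partial\phi_0|(A_*)>\lambda\|A_*\|_D$.
\end{rem}

\end{document}
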